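\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}

\newcommand{\idd}{\operatorname{Id}}
\newcommand{\trc}{\operatorname{trace}}
\newcommand{\vll}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\delta_{L^*}}

\begin{document}

\title[Packing nearly spherical solids]{The 3-ball is a local pessimum for packing among solids of bounded asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ulam's packing conjecture says that no convex solid packs less densely than the ball. Kallus proved it for centrally symmetric solids near the ball. We prove it for solids $K$ near the ball that need not be symmetric. It suffices that the surface area measure of $K$ dominate $3/5$ of that of $-K$, or $4/5$ of that of the ball, up to a remainder of small mass. In particular, the ball is a local minimum of the packing density among all convex solids when distance is measured by the total variation of surface area measures, and hence in the $C^2$ topology. For arbitrary solids in a Hausdorff neighborhood of the ball we obtain a weaker bound, and there the conjecture remains open.
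\end{abstract}

\maketitle

\section{Introduction}

Congruent balls can fill the fraction $\delta_0=\pi/\sqrt{18}$ of space and no more \cite{Hales}. According to Gardner \cite{Gardner}, Ulam suspected that every other convex solid can do better. The planar analog is false, since Reinhardt's smoothed octagon packs worse than the disk \cite{Reinhardt}. That it is the worst centrally symmetric domain is the subject of a recent preprint of Xue \cite{Xue}, which also reports independent proofs by Vu-Le and Schmutz.

In three dimensions the main evidence for the conjecture is local. Kallus \cite{Kallus1} showed that every centrally symmetric solid sufficiently close to the unit ball $B$, other than an ellipsoid, has a lattice packing denser than $\delta_0$. He left the nonsymmetric case open. Lattices cannot settle that case, because every solid of constant width other than a ball has lattice packing density below $\delta_0$. In \cite{Kallus2} he therefore turned to double lattices, which use translates of both $K$ and $-K$, and conjectured that the ball is a local minimum of their optimal density $\dl$. He proved a directional statement: if $K$ is in minimal mean width position and is not a ball, then $\dl((1-t)B+tK)>\delta_0$ for $0<t<t_0(K)$. As $t_0$ depends on $K$, this does not give a neighborhood of the ball.

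Here we prove Ulam's conjecture, in the double-lattice form, on such a neighborhood and on a considerably larger set. Let $S_K$ be the surface area measure of $K$, so that $K$ is centrally symmetric exactly when $S_K=S_{-K}$. We show that a non-ellipsoidal solid that is close to $B$ in the Hausdorff metric has $\dl(K)>\delta_0$ whenever
\begin{equation}\label{hyp}
S_K\ge\alpha S_{-K}+\beta S_B
\end{equation}
holds up to a remainder of small mass, where $\alpha,\beta\ge0$ are fixed and $19\alpha+14\beta>11$. Symmetric solids are the case $\alpha=1$. The choice $\alpha=3/5$ admits smooth solids whose Gauss curvatures at opposite normals differ by a factor of up to $5/3$, and polytopes whose facets come in parallel pairs with area ratio up to $5/3$. The choice $\beta=4/5$ admits all solids of Gauss curvature at most $5/4$. It also covers every solid with $S_K$ close to $S_B$ in total variation, and it makes the threshold $t_0$ above depend only on the diameter of $K$.

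We do not prove the conjecture on a full Hausdorff neighborhood. Without \eqref{hyp} we obtain
$$\dl(K)\ge\delta_0\left(\frac{\vll K}{\vll\frac12(K-K)}\right)^{\theta}$$
near the ball for every $\theta>11/24$. The exponent that follows from \cite{Kallus1} is $1$, and the conjectured one is $0$.

Three ideas are taken from Kallus's papers: perturbing the hexagonal close packing as a double lattice \cite{Kallus2}, averaging over the rotations that fix one contact point \cite{Kallus1,Kallus2}, and controlling contacts through the radial function \cite{Kallus1}, an argument for which he credits ideas of Nazarov. The new difficulty is that for a nonsymmetric solid the average over rotations loses density, by an amount that can be of the same order as the perturbation itself. We overcome this loss with a one-sided bound on the radial function and an inequality for mixed volumes.

Section 2 fixes notation. Section 3 constructs the packings and treats the harmonic analysis of their contact points. Section 4 contains estimates for nearly spherical solids, and Section 5 the main theorem and its corollaries.

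\section{Convex Bodies and Double Lattices}

A \textit{solid} is a compact convex subset of $\mathbb R^3$ with nonempty interior. We call $K$ \textit{$\eps$-spherical} if $(1-\eps)B\subseteq K\subseteq(1+\eps)B$, and we write its radial and support functions as
$$r_K=1+\rho_K,\qquad h_K=1+\eta_K .$$
The \textit{central symmetral} $DK=\frac12(K-K)$ is then $\eps$-spherical too. With $f^e(y)=\frac12(f(y)+f(-y))$, we have
\begin{equation}\label{sandwich}
\rho_K\le\eta_K,\qquad \rho_K^e\le\rho_{DK}\le\eta_K^e .
\end{equation}

Let $\sigma$ be the invariant probability measure on $S^2$. Integrals and $L^p$ norms refer to $\sigma$ unless another measure is indicated. We divide volumes and mixed volumes by $\vll B$ and surface area measures by $4\pi$. Thus $V(K)=\int r_K^3$, $S_B=\sigma$, and $V(K,K,L)=\int h_L\,dS_K$. Let $\nu(y)$ be an outer unit normal of $K$ at $r_K(y)y$; it is unique for almost every $y$. Then
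\begin{equation}\label{pull}
\int\phi\,dS_K=\int\phi(\nu(y))J(y)\,d\sigma(y),\qquad J(y)=\frac{r_K(y)^2}{\langle y,\nu(y)\rangle}.
\end{equation}
As $\langle y,\nu(y)\rangle=h_K(\nu(y))/r_K(y)\ge(1-\eps)/(1+\eps)$, both $\nu(y)\to y$ and $J\to1$ uniformly when $\eps\to0$. We will use the expansion of $V(DK)$ in mixed volumes and Minkowski's quadratic inequality \cite{Schneider}:
\begin{gather}
V(DK)-V(K)=\tfrac34\big(V(K,K,-K)-V(K)\big),\label{mixed}\\
V(K,K,B)^2\ge V(K)\,V(K,B,B).\label{mink}
\end{gather}

For a number $t$ put $t_\pm=\max(\pm t,0)$, and for a signed measure $\mu$ let $\mu^\pm$ be its positive and negative parts. The failure of \eqref{hyp} is measured by
$$\omega_{\alpha,\beta}(K)=(S_K-\alpha S_{-K}-\beta\sigma)^-(S^2).$$
The distance of $K$ from the ellipsoids is measured by the affine invariant
$$\Delta(K)=\min\{\vll(K\triangle\mathcal E)/\vll K:\ \mathcal E\text{ an ellipsoid},\ \vll\mathcal E=\vll K\}.$$

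A lattice $\Gamma$ and a point $p$ determine the \textit{double-lattice} arrangement of the solids $K+2a$ and $2(p+a)-K$, $a\in\Gamma$ \cite{Kuperberg}. It is a packing if and only if
\begin{equation}\label{adm}
\Gamma\cap\operatorname{int}DK=\{0\}\quad\text{and}\quad(p+\Gamma)\cap\operatorname{int}K=\emptyset,
\end{equation}
and its density is $\vll K/(4\det\Gamma)$. The supremum $\dl(K)$ of these densities is affine invariant. It is a lower bound for the optimal density $\delta(K)$ of packings by congruent copies of $K$, where mirror images count as congruent.

Finally, we recall some real analysis. A sequence $F_n$ is \textit{uniformly integrable} if $\sup_n\int(|F_n|-M)_+\to0$ as $M\to\infty$. Such a sequence has a subsequence converging weakly in $L^1$, and it converges in $L^1$ if it converges in measure. We use the Hardy--Littlewood maximal inequality in the following form: if every point of $Z\subseteq S^2$ is the center of a cap in which $W$ has relative measure at least $\kappa$, then $\sigma(Z)\le C\sigma(W)/\kappa$. The letters $C$ and $c$ denote positive constants that may change from line to line.

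\section{The Hexagonal Close Packing}

Let $e$ be the vertical unit vector and $\zeta=\sqrt{2/3}$. Let $u_1,u_2,u_3$ be horizontal vectors of length $1/\sqrt3$ with sum zero. Define the unit vectors
\begin{gather*}
x_j=u_j+\zeta e,\qquad x_{j+3}=u_j-\zeta e\qquad(j=1,2,3),\\
x_7=u_1-u_2,\qquad x_8=u_2-u_3,\qquad x_9=u_3-u_1 .
\end{gather*}
The lattice $\Gamma_0$ generated by $x_7$, $x_8$ and $2\zeta e$ has determinant $\sqrt2$. With $p=x_1$ it gives the hexagonal close packing of balls. The only points of $\Gamma_0\setminus\{0\}$ of length less than $\sqrt2$ are $\pm x_7,\pm x_8,\pm x_9$, and the only such points of $x_1+\Gamma_0$ are $x_1,\dots,x_6$. Let $X$ be the set of these twelve contact points. A direct calculation gives
\begin{equation}\label{eutaxy}
\sum_{i=1}^6x_i=0,\qquad\sum_{x\in X}\langle\cdot,x\rangle x=4\idd .
\end{equation}
For functions $f,g$ on $S^2$ and $U\in SO(3)$ put
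$$E[f,g](U)=\sum_{i=1}^6f(Ux_i)+2\sum_{i=7}^9g(Ux_i).$$

The first lemma combines the constructions of \cite[Theorem 4(ii)]{Kallus1} and \cite[Section 3]{Kallus2}. The latter uses the support function at every contact. We use the radial function of $K$ at six contacts and that of $DK$ at the other six, so that on average nothing is lost when $K$ is symmetric.

\begin{lem}\label{construct}
If $\eps$ is small enough and $K$ is $\eps$-spherical, then for all $U\in SO(3)$,
$$\frac{\delta_0V(K)}{\dl(K)}\le1+\tfrac14E[\rho_K,\rho_{DK}](U)+C\sqrt\eps\,E[|\rho_K|,|\rho_{DK}|](U).$$
\end{lem}

\begin{proof}
By rotating $K$ we may take $U=\idd$. Let $N=E[|\rho_K|,|\rho_{DK}|](\idd)$, so that $N\le12\eps$. We look for a symmetric map $Q$ and a vector $q$ with
$$\langle x_i,Qx_i+q\rangle=\rho_K(x_i)\quad(i\le6),\qquad\langle x_i,Qx_i\rangle=\rho_{DK}(x_i)\quad(i\ge7).$$
These are nine equations in nine unknowns. If the right sides vanish, the last three say that the quadratic form of $Q$ vanishes on horizontal vectors. The first six then give
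$$\zeta^2\langle e,Qe\rangle+\langle u_j,q\rangle=0,\qquad2\langle u_j,Qe\rangle+\langle e,q\rangle=0\qquad(j=1,2,3).$$
Summing over $j$ shows that $\langle e,Qe\rangle=\langle e,q\rangle=0$, and then $Q=0$ and $q=0$. So the system always has a unique solution, and $\|Q\|+|q|\le CN$. By \eqref{eutaxy}, $4\trc Q=E[\rho_K,\rho_{DK}](\idd)$.

Put $x_i'=x_i+Qx_i+q$ and $L=K$ for $i\le6$, and $x_i'=x_i+Qx_i$ and $L=DK$ for $i\ge7$. Then $x_i'=r_L(x_i)x_i+t_i$, where $t_i\perp x_i$ and $|t_i|\le CN$. An outer unit normal $\nu$ of $L$ at $r_L(x_i)x_i$ has a component of length at most $2\sqrt\eps$ orthogonal to $x_i$. Hence $\langle x_i',\nu\rangle\ge h_L(\nu)-C\sqrt\eps N$. For $\tau=C'\sqrt\eps N$ with a suitable constant $C'$, the point $(1+\tau)x_i'$ is therefore not interior to $L$.

Take $\Gamma=(1+\tau)(\idd+Q)\Gamma_0$ and $p=(1+\tau)x_1'$. We have checked \eqref{adm} at the twelve contact points. All other points in question have length at least $\sqrt2-C\eps>1+\eps$. Finally, $\det\Gamma/\det\Gamma_0\le1+\trc Q+C\sqrt\eps N$.
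\end{proof}

The next lemma is in substance due to Kallus \cite[Section 3]{Kallus2}. We include a short proof.

\begin{lem}\label{harm}
If $f\in L^1$ and $\sum_{x\in X}f(Ux)=0$ for almost every $U\in SO(3)$, then $f(y)=\langle p,y\rangle+\langle y,Qy\rangle$ for some vector $p$ and some symmetric map $Q$ of trace zero.
\end{lem}

\begin{proof}
The functions with this property form a closed rotation-invariant subspace. It contains the harmonic components of its members, since these are weighted averages of rotated copies. The harmonics of degree $l$ form an irreducible representation. It therefore suffices to find, for each $l\ne1,2$, one harmonic of degree $l$ whose sum over $X$ is not zero.

Choose coordinates with $u_1$ on the first axis and $e$ on the third. Consider $Y_{l,k}(y)=P_l^{(k)}(y_3)(y_1+\mathrm iy_2)^k$, where $P_l$ is the Legendre polynomial and $l-k=2j\ge0$. Then $P_l^{(k)}$ is an even Gegenbauer polynomial with $P_l^{(k)}(0)\ne0$, and its hypergeometric form \cite[Section 4.7]{Szego} gives
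$$F_{l,k}:=\frac{P_l^{(k)}(\pm\zeta)}{P_l^{(k)}(0)}=\sum_{s=0}^j(-1)^s\binom js\frac{(j+k+\frac12)_s}{(\frac12)_s}\Big(\frac23\Big)^s.$$
The quotient of rising factorials is a quotient of odd integers. Hence $F_{l,k}\equiv1+2j\pmod4$ in the ring of rationals with odd denominator. For $k=0,3,6$, the sum of $Y_{l,k}$ over $X$ is a nonzero multiple of
$$F_{l,0}+1,\qquad F_{l,3},\qquad F_{l,6}-27,$$
respectively. The first is $2$ modulo $4$ if $4\mid l$. The second is odd for every odd $l\ge3$. The third is $2$ modulo $4$ if $l\equiv2\pmod4$ and $l\ge6$.
\end{proof}

For $i=2,\dots,9$, let $A_if(y)$ be the average of $f$ over the circle $\{z\in S^2:\langle z,y\rangle=\langle x_i,x_1\rangle\}$. This is also the average of $f(Ux_i)$ over the rotations with $Ux_1=y$.

\begin{lem}\label{circle}
\begin{enumerate}[(i)]
\item If $F_n$ is uniformly integrable and converges weakly in $L^1$ to $F$, then $\|A_iF_n-A_iF\|_1\to0$.
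\item There is a nondecreasing function $\chi$, with $\chi(t)\to0$ as $t\to0$, such that for every measurable $G\subseteq S^2$,
$$\sigma\Big(\sum_{i=2}^9A_i1_G\ge1\Big)\le\chi(\sigma(G))\,\sigma(G).$$
\end{enumerate}
\end{lem}

\begin{proof}
No $x_i$ with $i\ge2$ equals $\pm x_1$. So the eigenvalues $P_l(\langle x_i,x_1\rangle)$ of $A_i$ tend to zero, and $A_i$ is compact on $L^2$. It is also a contraction on $L^1$. Splitting $F_n$ into a bounded part and a part of small $L^1$ norm shows that $\{A_iF_n\}$ is relatively compact in $L^1$, which gives (i). As $\sigma(G)\to0$, the unit vectors $\sigma(G)^{-1/2}1_G$ tend weakly to zero in $L^2$. Hence $\|A_i1_G\|_2^2=o(\sigma(G))$, and (ii) follows from Chebyshev's inequality.
\end{proof}

\section{Nearly Spherical Solids}

A bump or dent of height $d$ affects a region of width about $\sqrt d$. To keep track of this we define, for an $\eps$-spherical solid $K$, the even function
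$$\Theta_K(y)=\max_{z\in S^2}\Big(\max\{|\rho_K(z)|,|\rho_K(-z)|\}-\tfrac1{100}|z-y|^2\Big).$$

\begin{lem}\label{theta}
Let $K$ be $\eps$-spherical with $\eps\le1/10$, and write $\Theta=\Theta_K$.
\begin{enumerate}[(i)]
\item The functions $|\rho_K|$, $|\eta_K|$ and $|\rho_{DK}|$ are at most $\Theta$. Moreover, $|\nu(y)-y|^2\le9\Theta(y)$ and $|\eta_K(\pm\nu(y))|\le2\Theta(y)$.
\item If $K'=K\cap(1+t)B$ and $2\Theta(y)\le t$, then $\rho_{DK'}(y)=\rho_{DK}(y)$.
\item For all $s>0$, $\sigma(\Theta>s)\le C\sigma(|\rho_K|>s/10)$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit the subscript $K$. For unit vectors $z$ and $u$,
\begin{equation}\label{cosine}
\langle r(z)z,u\rangle=1+\rho(z)-\tfrac12r(z)|z-u|^2 .
\end{equation}

(i) By \eqref{cosine},
$$\rho(u)\le\eta(u)\le\max_z\big(\rho(z)-\tfrac14|z-u|^2\big).$$
We insert $|\rho(z)|\le\Theta(y)+\frac1{100}|z-y|^2$ and $|z-y|^2\le2|z-u|^2+2|u-y|^2$. Since $\Theta$ is even, this gives
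$$|\eta(\pm u)|\le\Theta(y)+\tfrac1{50}|u-y|^2 .$$
The case $u=y$ and \eqref{sandwich} give the first assertion. For $u=\nu(y)$, \eqref{cosine} with $z=y$ gives
$$\tfrac14|u-y|^2\le\rho(y)-\eta(u)\le2\Theta(y)+\tfrac1{50}|u-y|^2,$$
and the other two assertions follow.

(ii) The boundary point $r_{DK}(y)y$ of $DK$ equals $\frac12(r(z)z+r(-z')z')$ for some unit vectors $z,z'$. Taking the inner product with $y$ and using \eqref{cosine}, we get
$$-2\Theta(y)\le2\rho_{DK}(y)\le2\Theta(y)-\tfrac6{25}\big(|z-y|^2+|z'-y|^2\big).$$
So $|z-y|^2$ and $|z'-y|^2$ are at most $17\Theta(y)$, and $\rho(z),\rho(-z')\le2\Theta(y)\le t$. Both $r(z)z$ and $-r(-z')z'$ thus belong to $K'$.

(iii) Let $d=|\rho(z)|>0$ and $W=\{|\rho|\ge d/10\}$. We claim that $W$ has measure at least $cd$ within angular distance $\sqrt d/2$ of $z$. Let $y_-,y_0,y_+$ be consecutive points on a great circle with equal angular spacing $t\le\sqrt d/4$. Convexity of the gauge function of $K$ gives
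$$\frac{2(1-d/32)}{r(y_0)}\le\frac{2\cos t}{r(y_0)}\le\frac1{r(y_-)}+\frac1{r(y_+)}.$$
Outside $W$ we have $|1/r-1|\le d/9$. If $\rho(z)=-d$, take $y_0=z$. Since $1/r(z)\ge1+d$, one of $y_\pm$ lies in $W$. If $\rho(z)=d$, take $y_-=z$. Since $1/r(z)\le1-0.9d$, one of $y_0,y_+$ lies in $W$. The map $y_-\mapsto y_+$ in the first case preserves area, and the map $y_0\mapsto y_+$ in the second expands it. In both cases, the measure of $W$ within angular distance $\sqrt d/2$ of $z$ is at least half that of a cap of radius $\sqrt d/4$. This proves the claim.

If $\Theta(y)>s$, there is a point $z$ within distance $10\sqrt d$ of $y$ or of $-y$, where $d=|\rho(z)|>s$. By the claim, $\{|\rho|>s/10\}$ has relative measure at least $c$ in a cap centered at $y$ or at $-y$. The maximal inequality finishes the proof.
\end{proof}

Integrating (iii) over $s$ gives $\|\Theta_K\|_1\le C\|\rho_K\|_1$. It also shows that, for any numbers $\gamma_n>0$, the sequence $\Theta_{K_n}/\gamma_n$ is uniformly integrable whenever $\rho_{K_n}/\gamma_n$ is.

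\section{The Main Theorem}

We first describe the idea. Suppose that $V(K)=1$. To first order, the mean of $E[\rho_K,\rho_{DK}]$ over all rotations is $6\ell$, where $\ell=\int\rho_{DK}$. This is positive for a nonsymmetric solid, so a typical rotation gives a worse packing than that of balls. But we may place the contact $x_1$ at a low point of $K$, and the remaining contacts then see only circle averages, which vary slowly. If no rotation succeeds, then $\rho_K$ is bounded below by a slowly varying function of mean $-6\ell$. On the other hand, \eqref{mixed} says that $4\ell$ is, to first order, the integral of $\eta_K$ against $S_{-K}-S_K$. Under \eqref{hyp}, a function with such a lower bound cannot have so large an integral unless $\ell$ is negligible.

\begin{thm}\label{main}
Let $\alpha,\beta\ge0$ and $0\le\theta\le\frac12$ satisfy $\alpha+\beta\le1$ and
\begin{equation}\label{range}
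19\alpha+14\beta+24\theta(1-\alpha-\beta)>11 .
\end{equation}
There exist $\eps,c>0$ such that every $\eps$-spherical solid $K$ with $\omega_{\alpha,\beta}(K)\le\eps$ satisfies
$$\dl(K)\ge\delta_0\left(\frac{\vll K}{\vll DK}\right)^\theta\big(1+c\,\Delta(K)\big).$$
In particular, if $19\alpha+14\beta>11$, we may take $\theta=0$, and then $\dl(K)>\delta_0$ unless $K$ is an ellipsoid.
\end{thm}

\begin{proof}
Suppose that $K_n$ is a counterexample for $\eps=c=1/n$. It is not an ellipsoid. We pass to subsequences without changing notation.

\smallskip
\textit{Step 1: normalization.} Let $\mathcal E_n$ attain $\Delta(K_n)$. Then $\vll(\mathcal E_n\triangle B)\to0$, so $\mathcal E_n\to B$. Affine maps tending to the identity therefore take $\mathcal E_n$ to $B$, and we apply them to $K_n$.

This preserves the condition $\omega_{\alpha,\beta}(K_n)\to0$. Indeed, for a linear map $T$, the measure $S_{TK}$ is the image of $|\det T|\,|T^{-\top}u|\,dS_K(u)$ under $u\mapsto T^{-\top}u/|T^{-\top}u|$. This operation on measures is linear, positive, and bounded for $T$ near $\idd$, and $S_{TB}\to\sigma$ in total variation as $T\to\idd$.

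Now $K_n$ is $\eps_n$-spherical with $\eps_n\to0$, $V(K_n)=1$, and $\Delta(K_n)=\|r_{K_n}^3-1\|_1$. Put
$$\gamma_n=\|\rho_{K_n}\|_1,\quad f_n=\rho_{K_n}/\gamma_n,\quad g_n=\rho_{DK_n}/\gamma_n,\quad\Theta_n=\Theta_{K_n}/\gamma_n .$$
Then $\Delta(K_n)=(3+o(1))\gamma_n$, $\|f_n\|_1=1$, $\int f_n\to0$, and $\|\Theta_n\|_1\le C$. We may assume that $\int g_n\to\lambda$, and $\lambda\ge0$ by \eqref{sandwich}. Since $V(DK_n)=1+3\lambda\gamma_n+o(\gamma_n)$, our assumption reads
$$\delta_0/\dl(K_n)\ge1+3\theta\lambda\gamma_n-o(\gamma_n).$$
By Lemma \ref{construct}, uniformly in $U\in SO(3)$,
\begin{equation}\label{fail}
E[f_n,g_n](U)+C\sqrt{\eps_n}\,E[|f_n|,|g_n|](U)\ge12\theta\lambda-o(1).
\end{equation}

\smallskip
\textit{Step 2: the functions $(f_n)_-$ are uniformly integrable.} For large $n$, \eqref{fail} gives
$$E\big[f_n+\tfrac12|f_n|,\ g_n+\tfrac12|g_n|\big]\ge-1 .$$
Suppose that $f_n(y)<-s$ with $s\ge20$, and that $Ux_1=y$. The first term of this sum is below $-s/2$. The other eight have total weight $11$, and each is at most $\frac32\Theta_n(Ux_i)$. So one of $Ux_2,\dots,Ux_9$ lies in $G=\{\Theta_n>s/40\}$. Averaging over these $U$ gives $\sum_{i\ge2}A_i1_G(y)\ge1$. By Lemma \ref{circle}(ii),
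$$\sigma(f_n<-s)\le\chi(C/s)\,\sigma(\Theta_n>s/40).$$
Integrating over $s\ge M\ge20$ gives $\int((f_n)_--M)_+\le C\chi(C/M)$, as required.

\smallskip
\textit{Step 3: removing tall spikes.} We use the standard subsequence splitting argument. We may assume that $m_k=\lim_n\int(f_n-k)_+$ exists for every positive integer $k$. These numbers decrease to a limit $m_\infty$. Choose $t_n\to\infty$ so slowly that $\int(f_n-t_n)_+\to m_\infty$, and put $f_n'=\min(f_n,t_n)$. Then $\int(f_n'-k)_+\to m_k-m_\infty$. Together with Step 2, this shows that $f_n'$ is uniformly integrable.

The solid $K_n'=K_n\cap(1+t_n\gamma_n)B$ has $\rho_{K_n'}=\gamma_nf_n'$. Put
$$g_n'=\rho_{DK_n'}/\gamma_n,\qquad H_n=\eta_{K_n'}/\gamma_n,\qquad\Theta_n'=\Theta_{K_n'}/\gamma_n,$$
and let $\nu_n$ be the normal map of $K_n'$. By Lemma \ref{theta}, the sequences $\Theta_n'$, $g_n'$, $H_n$ and $H_n(\pm\nu_n(\cdot))$ are uniformly integrable. By \eqref{pull}, the total variation of $S_{K_n'}-S_{K_n}$ is at most $C\sigma(f_n\ge t_n)\le C/t_n$. Hence $\omega_{\alpha,\beta}(K_n')\to0$.

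By Lemma \ref{theta}(i) and (ii), $f_n'=f_n$ and $g_n'=g_n$ outside $\{2\Theta_n>t_n\}$, a set whose measure tends to zero. The second term in \eqref{fail} tends to zero in $L^1(SO(3))$. So $(E[f_n',g_n']-12\theta\lambda)_-\to0$ in measure, and by uniform integrability
\begin{equation}\label{fail2}
\big(E[f_n',g_n']-12\theta\lambda\big)_-\to0\quad\text{in }L^1(SO(3)).
\end{equation}

We may assume that $f_n'\to f$ and $g_n'\to g$ weakly in $L^1$. Put $v=\int f$ and $\ell=\int g-\int f$. From $K_n'\subseteq K_n$ and \eqref{sandwich},
$$v\le0,\qquad\ell\ge0,\qquad v+\ell\le\lambda .$$
Define
$$b=\sum_{i=2}^6A_if+2\sum_{i=7}^9A_ig-12\theta\lambda .$$
Averaging \eqref{fail2} over the rotations with $Ux_1=y$, and using Jensen's inequality and Lemma \ref{circle}(i), we obtain
\begin{equation}\label{floor}
\|(f_n'+b)_-\|_1\to0 .
\end{equation}
The number $m=\int(f+b)=12v+6\ell-12\theta\lambda$ therefore satisfies
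\begin{equation}\label{upper}
0\le m\le12(1-\theta)v+(6-12\theta)\ell .
\end{equation}

\smallskip
\textit{Step 4: passing to the support function.} The surface area measure may be singular, so \eqref{floor} cannot be integrated against it directly. We claim that
\begin{equation}\label{floor2}
\|(H_n\circ\nu_n+b)_-\|_1\to0 .
\end{equation}
It suffices to prove convergence in measure. Fix $\tau,M>0$ and a continuous function $\phi$, and let
$$Z_n=\{H_n\circ\nu_n+\phi<-2\tau,\ \Theta_n'\le M\},\qquad W_n=\{f_n'+\phi<-\tau\}.$$
Let $y\in Z_n$ and $u=\nu_n(y)$, so that $|u-y|\le3\sqrt{M\gamma_n}$. If $|z-u|^2\le\tau\gamma_n/2$, then \eqref{cosine} gives $f_n'(z)\le H_n(u)+\tau/2$. For large $n$ we also have $|\phi(z)-\phi(y)|<\tau/2$, and so $z\in W_n$. Thus $W_n$ has relative measure at least $c(\tau,M)$ in a cap centered at $y$. By the maximal inequality and \eqref{floor},
$$\sigma(Z_n)\le C(\tau,M)\,\sigma(W_n)\le C'(\tau,M)\big(\|\phi-b\|_1+o(1)\big).$$
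It follows that
$$\limsup_n\sigma(H_n\circ\nu_n+b<-3\tau)\le C/M+C''(\tau,M)\|\phi-b\|_1 .$$
Letting $\phi\to b$ in $L^1$ and then $M\to\infty$ proves \eqref{floor2}.

\smallskip
\textit{Step 5: mixed volumes.} Write $S_n=S_{K_n'}$, $\check S_n=S_{-K_n'}$, and
$$\mu_n=S_n-\alpha\check S_n-\beta\sigma .$$
Then $\mu_n^+\le S_n$, $\mu_n^-\le\check S_n+\sigma$, and $\mu_n^-(S^2)\to0$. For continuous $\phi$,
$$\int(H_n+\phi)\,d\mu_n\ge-\int(H_n+\phi)_-\,dS_n-\int|H_n+\phi|\,d\mu_n^- .$$
By \eqref{pull} and \eqref{floor2}, the first integral on the right is at most $\|\phi-b\|_1+o(1)$. By \eqref{pull} and Lemma \ref{theta}(i), the second is at most
$$M\mu_n^-(S^2)+C\int\big(2\Theta_n'+\|\phi\|_\infty-M\big)_+$$
for every $M>0$, so it tends to zero. Also $\int\phi\,d\mu_n\to(1-\alpha-\beta)\int\phi$. Letting $\phi\to b$ in $L^1$, and noting that $\int b=m-v$, we get
\begin{equation}\label{pos}
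\liminf_n\int H_n\,d\mu_n+(1-\alpha-\beta)(m-v)\ge0 .
\end{equation}

We may assume that $\int H_n\,dS_n\to a$ and $\int H_n\to w$. By \eqref{sandwich}, $w\ge v+\ell$. Up to errors $o(\gamma_n)$,
\begin{align*}
V(K_n')&=1+3v\gamma_n,&V(DK_n')&=1+3(v+\ell)\gamma_n,\\
V(K_n',B,B)&=1+w\gamma_n,&V(K_n',K_n',B)&=1+(3v-a)\gamma_n .
\end{align*}
The last formula holds because $V(K,K,B)=V(K)-\int\eta_K\,dS_K$. Now \eqref{mink} gives $2(3v-a)\ge3v+w$, and hence $a\le v-\ell/2$. Since $S_n$ and $\check S_n$ have the same mass, \eqref{mixed} gives
$$\int H_n\,d(\check S_n-S_n)=\frac{V(K_n',K_n',-K_n')-V(K_n')}{\gamma_n}\to4\ell .$$
Consequently,
$$\lim_n\int H_n\,d\mu_n=(1-\alpha)a-4\alpha\ell-\beta w\le(1-\alpha-\beta)v-\big(\tfrac12+\tfrac72\alpha+\beta\big)\ell .$$
Combining this with \eqref{pos}, \eqref{upper} and $v\le0$, we find
$$\big(\tfrac12+\tfrac72\alpha+\beta\big)\ell\le(1-\alpha-\beta)m\le(1-\alpha-\beta)(6-12\theta)\ell .$$
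Condition \eqref{range} says exactly that the coefficient of $\ell$ is larger on the left than on the right. So $\ell=0$. Then \eqref{upper} gives $v=m=0$, and hence also $\theta\lambda=0$.

\smallskip
\textit{Step 6: conclusion.} Since $m=0$, \eqref{floor} shows that $f_n'\to-b$ in $L^1$, so $f_n'\to f$ in norm. Since $v=0$, we have $\|f_n-f_n'\|_1=\int f_n-\int f_n'\to0$, so $f_n\to f$ in norm too. The functions $g_n'-(f_n')^e$ are nonnegative and their integrals tend to $\ell=0$, so $g_n'\to f^e$ in norm. By \eqref{fail2},
$$\sum_{x\in X}f(Ux)=E[f,f^e](U)\ge0$$
for almost every $U$. This function of $U$ has mean $12v=0$, so it vanishes almost everywhere.

By Lemma \ref{harm}, $f(y)=\langle p,y\rangle+\langle y,Qy\rangle$ with $Q$ symmetric and $\trc Q=0$. The ellipsoid $\exp(\gamma_nQ)B+\gamma_np$ has the same volume as $K_n$, and its radial function is $1+\gamma_nf+O(\gamma_n^2)$. Hence
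$$\Delta(K_n)\le C\gamma_n\|f_n-f\|_1+O(\gamma_n^2)=o(\gamma_n).$$
This contradicts $\Delta(K_n)=(3+o(1))\gamma_n$.
\end{proof}

\begin{cor}\label{curv}
There exists $\eps>0$ such that a non-ellipsoidal $\eps$-spherical solid $K$ has $\delta(K)\ge\dl(K)>\delta(B)$ in each of the following cases.
\begin{enumerate}[(i)]
\item $S_{-K}\le\frac53S_K$. This includes the $C^2_+$ solids whose Gauss curvatures at opposite normals have ratio at most $5/3$, and the polytopes whose facets come in parallel pairs with area ratio at most $5/3$.
\item $S_K\ge\frac45S_B$. This includes the $C^2_+$ solids of Gauss curvature at most $5/4$.
\item A ball of radius $8/9$ is a Minkowski summand of $K$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply the theorem with $\theta=0$ and $(\alpha,\beta)=(\frac35,0)$, $(0,\frac45)$, and $(0,\frac{64}{81})$. For a $C^2_+$ solid, the density of $S_K$ is the reciprocal of the Gauss curvature. For (iii), the Steiner formula for area measures gives $S_{L+tB}\ge t^2S_B$ \cite{Schneider}. Finally, $\delta(B)=\delta_0$ by \cite{Hales}.
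\end{proof}

\begin{cor}\label{var}
There exists $\eps>0$ such that every non-ellipsoidal convex solid $K$ for which $S_K-S_B$ has total variation less than $\eps$ satisfies $\dl(K)>\delta_0$. In particular, the ball is a local minimum of $\delta$ and of $\dl$ with respect to the $C^2$ distance between support functions.
\end{cor}

\begin{proof}
If $S_{K_n}\to S_B$, then suitable translates of $K_n$ converge to $B$, by the stability of the solution of Minkowski's problem \cite[Chapter 8]{Schneider}. Apply the theorem with $(\alpha,\beta,\theta)=(0,1,0)$. For the last sentence, note that when $h_K$ is $C^2$, the measure $S_K$ has density $\det(\nabla^2h_K+h_K\idd)$.
\end{proof}

\begin{cor}
There is an absolute constant $C$ such that $\dl(L+tB)\ge\delta_0$ for every convex solid $L$ and every $t\ge C\operatorname{diam}L$. The inequality is strict unless $L+tB$ is an ellipsoid.
\end{cor}

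\begin{proof}
We may assume that $0\in L$. Then $K=B+L/t$ is $(1/C)$-spherical, and $S_K\ge S_B$.
\end{proof}

\begin{cor}\label{all}
For every $\theta>11/24$ there exists $\eps>0$ such that every $\eps$-spherical solid satisfies $\dl(K)\ge\delta_0(\vll K/\vll DK)^\theta$.
\end{cor}

\begin{proof}
Since $\vll K\le\vll DK$, we may assume that $\theta\le\frac12$. Take $\alpha=\beta=0$, so that $\omega_{\alpha,\beta}$ vanishes identically.
\end{proof}

\begin{rmk}
Double lattices cannot be replaced by lattices in these results. The lattice packing density of $K$ is that of $DK$ multiplied by $\vll K/\vll DK$. So the exponent $1$ is optimal for lattices, as solids of constant width show, and such solids occur in every $C^2$ neighborhood of the ball. For symmetric solids, our theorem recovers the consequence of \cite{Kallus1} for $\delta$, but not the assertion there that a lattice suffices.
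\end{rmk}

\begin{rmk}
The linear dependence on $\Delta(K)$ is optimal. Let $K_t$ have radial function $1+tY$, where $Y$ is a fixed nonzero harmonic of degree $3$ and $t>0$ is small. Then $\Delta(K_t)\ge ct$. Since $K_t$ contains $(1-Ct)B$, we also have $\delta(K_t)\le\delta_0(1+C't)$ by \cite{Hales}.
\end{rmk}

\begin{rmk}
The conjecture of \cite{Kallus2} amounts to Corollary \ref{all} with $\theta=0$, and it remains open. It includes the case of polytopes with many small facets and no parallel pairs, for which \eqref{hyp} fails completely. Our argument optimizes one contact and averages the others. A heuristic first-order calculation, for a surface whose profile is a regular polygon with an odd number of sides, suggests that the full benefit of more than four contacts is needed in general. As rotations have only three degrees of freedom, this appears to require a different method.
\end{rmk}

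\end{document}
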